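\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\secat}{secat}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}

\begin{document}

\title[The realization problem for sequential TC]{The realization problem for the sequential topological complexities of aspherical complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

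\begin{abstract}
We determine, up to an arithmetic progression, which sequences occur as the sequential topological complexities $\TC_2(X),\TC_3(X),\dots$ of a finite aspherical complex $X$. The deviation from the progression can be any bounded sequence which is computable from above, and nothing else.

The basic examples have dimension four. For every recursively enumerable set $S$ we construct a finite aspherical $4$-complex with $\TC_r=4r-2$ for $r\in S$ and $\TC_r=4r-1$ otherwise.

We finish by deducing that the TC-generating function of a group with a finite classifying space can be transcendental, and that its coefficients need not even be computable.
\end{abstract}

\maketitle

\section{Introduction}

A robot which has to visit $r$ prescribed states in a given order needs a rule that turns the list of states into a motion. If $X$ is the space of states, such a rule is a section of the fibration
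\[ e_r\colon X^I\to X^r,\qquad e_r(\gamma)=\bigl(\gamma(0),\gamma(\tfrac1{r-1}),\dots,\gamma(1)\bigr). \]
In general no continuous section exists. The following homotopy invariant, due to Farber \cite{Far03} for $r=2$ and to Rudyak \cite{Rud10} for larger $r$, counts how many continuous rules are needed.

\begin{definition}
The \emph{sectional category} $\secat(q)$ of a fibration $q$ is the least $k$ for which the base is a union of $k+1$ open sets admitting continuous sections. For $r\ge2$, the \emph{$r$-th sequential topological complexity} of $X$ is $\TC_r(X)=\secat(e_r)$.
\end{definition}

If $X$ is aspherical, these numbers are invariants of $\pi_1(X)$, and one would like to know which values they can take. Rudyak \cite{Rud16} settled this for $r=2$: every value between $\cat(X)$ and $2\cat(X)$ occurs. We are concerned with the whole sequence.

The sequence was computed for right-angled Artin groups by Gonz\'alez, Guti\'errez and Yuzvinsky \cite{GGY16}, for Higman's group by Farber and Oprea \cite{FO19}, and for torsion-free hyperbolic groups by Hughes and Li \cite{HL22}. General lower bounds in terms of centralizers are given in \cite{EFMO}. In each of these computations the sequence is eventually an arithmetic progression, although it can take arbitrarily long to become one \cite{KY20}. Farber, Kishimoto and Stanley \cite{FKS20} proved that the usual lower bound, the zero-divisor cup-length over a field, always behaves in this way.

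There are two evident restrictions on the sequence for a finite aspherical complex. It stays at bounded distance from $r\cat(X)$, and every true upper bound for one of its terms can be verified by a finite computation. In Theorem~\ref{thm:A} we show that, up to an arithmetic progression, there is no other restriction. The main step is Theorem~\ref{thm:B}, which encodes an arbitrary recursively enumerable set in the sequence of a $4$-complex.

We work with classifying spaces for families of subgroups, which were brought into the subject in \cite{FGLO19,FO19}. The proof has two independent parts. In the first we build a finitely presented group, with no control on its dimension, for which a certain homological obstruction vanishes exactly for the prescribed values of $r$. In the second we move this obstruction to a product of surfaces inside a power of an aspherical $2$-complex. This rests on a general position argument, which shows that it suffices to make enough \emph{free} subgroups of the surface groups conjugate.

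In the final section we compare our results with a conjecture of Farber and Oprea and mention some questions that remain open.

\section{Sequential topological complexity}\label{sec:tc}

We begin with some known facts. Here $X$ and $Y$ are finite connected CW-complexes, and all invariants are reduced.

\begin{prop}[\cite{Rud10,BGRT14}]\label{prop:basic}
We have $\cat(X^{r-1})\le\TC_r(X)\le\cat(X^r)\le r\cat(X)$ and $\TC_r(X\times Y)\le\TC_r(X)+\TC_r(Y)$. Moreover, $\TC_r(S^1)=r-1$.
\end{prop}

\begin{prop}[\cite{FGLO19,FO19}]\label{prop:covering}
If $X$ is aspherical with fundamental group $G$, then $\TC_r(X)$ is the sectional category of the covering of $X^r$ associated with the diagonal subgroup of $G^r$.
\end{prop}

\begin{prop}[\cite{Sch66}]\label{prop:join}
A covering $q$ of a finite complex satisfies $\secat(q)\le k$ if and only if the fibrewise join of $k+1$ copies of $q$ has a section.
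\end{prop}

Call an integer-valued function $f$ \emph{upper semicomputable} if the set of pairs $(r,k)$ with $f(r)\le k$ is recursively enumerable.

\begin{prop}\label{prop:necessary}
The function $r\mapsto\TC_r(X)$ is upper semicomputable. If $X$ is aspherical, then $(r-1)\cat(X)\le\TC_r(X)\le r\cat(X)$.
\end{prop}

\begin{proof}
We may assume that $X$ is simplicial. By \cite{Gon18,Paul}, $\TC_r(X)\le k$ if and only if some iterated barycentric subdivision of $X^r$ is a union of $k+1$ subcomplexes, on each of which simplicial approximations of the $r$ projections lie in one contiguity class. This condition is recursively enumerable.

If $X$ is aspherical, then $\cat(X)=\cd(G)$ by the theorems of Eilenberg--Ganea and Stallings. Dranishnikov \cite{Dra19} proved that $\cd(G\times G)=2\cd(G)$ for groups with a finite classifying space. Iteration and subadditivity give $\cd(G^r)=r\cd(G)$ for all $r$. Now apply Proposition~\ref{prop:basic}.
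\end{proof}

\subsection{Families of subgroups}
A \emph{family} $\cF$ in a group $P$ is a non-empty set of subgroups which is closed under conjugation and under passing to subgroups. Its classifying space $E_\cF P$ is a $P$-CW-complex with isotropy groups in $\cF$, on which every member of $\cF$ has a contractible fixed set. Any $P$-CW-complex with isotropy groups in $\cF$ maps to it equivariantly, and uniquely up to $P$-homotopy \cite{Luc05}. In particular there is a canonical map from $BP$ to the orbit space $B_\cF P=E_\cF P/P$. We use the same letter for a family and for its restriction to a subgroup.

One model for $B_\cF P$ is the nerve of the category of transitive $P$-sets with stabilizers in $\cF$, with $BP$ included through the automorphisms of the free orbit. Indeed, the nerve of the corresponding category of pointed $P$-sets is a model for $E_\cF P$, since the subcategory fixed by $V\in\cF$ has the initial object $P/V$.

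\begin{definition}
A class $x\in H_n(P;\Z)$ \emph{dies} in $\cF$ if its image in $H_n(B_\cF P;\Z)$ is zero. It \emph{survives} if this image has infinite order. A class in $H^*(P;\Q)$ \emph{descends} if it is pulled back from $B_\cF P$.
\end{definition}

We will use the following formal properties without comment.
\begin{itemize}
\item Suppose that $f\colon P\to P'$ sends the members of $\cF$ to members of $\cF'$. If $x$ dies, so does $f_*x$. If $f_*x$ survives, so does $x$.
\item The product $E_\cF P\times E_{\cF'}P'$ classifies the family generated by the subgroups $V\times V'$ with $V\in\cF$ and $V'\in\cF'$. In this family $x\times x'$ dies if $x$ does, and it survives if both factors do.
\item The classes which descend form a subring. It contains every homomorphism $P\to\Z$ which vanishes on all members of $\cF$.
\end{itemize}

The next statement is a version of a well-known criterion for maximal topological complexity, see \cite{CF10,CV21,CCGHV}.

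\begin{prop}\label{prop:top}
Let $M$ be a closed oriented triangulated aspherical manifold of dimension $n\ge3$ and let $q$ be a covering of $M$. Let $\cF$ be the family of subgroups of $P=\pi_1(M)$ which fix a point of the fibre. Then $\secat(q)\le n-1$ if and only if $[M]$ dies in $\cF$.
\end{prop}

\begin{proof}
Put $E=E_\cF P$ and let $J$ be the join of $n$ copies of the fibre. It has dimension $n-1$, its isotropy groups lie in $\cF$, and $J^V$ is $(n-2)$-connected for $V\in\cF$. Hence there are $P$-maps in both directions between $J$ and the skeleton $E^{(n-1)}$. By Proposition~\ref{prop:join}, $\secat(q)\le n-1$ if and only if there is a $P$-map $\widetilde M\to E^{(n-1)}$. If there is one, then $[M]$ dies.

Conversely, let $f\colon\widetilde M\to E$ be a cellular $P$-map. The only obstruction to extending its restriction to the $(n-2)$-skeleton to a $P$-map $\widetilde M\to E^{(n-1)}$ lies in $H^n(M;C_n(E)/\partial C_{n+1}(E))$, and it is represented by $f_\#$. Poincar\'e duality identifies this group with the coinvariants $C_n(E/P)/\partial C_{n+1}(E/P)$, and the obstruction with the image of the fundamental cycle. This is zero if $[M]$ dies.
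\end{proof}

Let $X$ be aspherical. A \emph{witness} for $\TC_r(X)$ is a map $M\to X^r$, with $M$ as above, such that $[M]$ survives in the family of subgroups whose image is conjugate into the diagonal. By Propositions~\ref{prop:covering} and~\ref{prop:top} a witness gives $\TC_r(X)\ge\dim M$. The product of witnesses for $\TC_r(X)$ and $\TC_r(Y)$ is a witness for $\TC_r(X\times Y)$.

\begin{definition}
Let $\Gamma$ and $A$ be subgroups of $G$ and let $s\ge1$. The \emph{diagonal family} $\cD_s(G;\Gamma,A)$ consists of the subgroups $V\subset\Gamma\times A^s$ whose coordinate projections $\pr_0,\dots,\pr_s\colon V\to G$ are conjugate homomorphisms.
\end{definition}

\section{Prescribing the sequence}

\begin{thmA}\label{thm:A}
For a function $f\colon\{2,3,\dots\}\to\Z$ the following are equivalent.
\begin{enumerate}
\item There are a finite aspherical complex $X$ and an integer $c$ such that
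\[ \TC_r(X)=r\cat(X)+c+f(r)\quad\text{for all $r\ge2$.} \]
\item The function $f$ is bounded and upper semicomputable.
\end{enumerate}
\end{thmA}

We will obtain this by taking products of the following complexes.

\begin{thmA}\label{thm:B}
For every recursively enumerable set $S\subset\{2,3,\dots\}$ there is a finite aspherical complex $X_S$ of dimension $4$ with
\[ \TC_r(X_S)=\begin{cases}4r-2&\text{if $r\in S$,}\\ 4r-1&\text{if $r\notin S$.}\end{cases} \]
For every $r\ge2$ there is a witness of dimension $\TC_r(X_S)$.
\end{thmA}

There are two ingredients, which are proved in Sections~\ref{sec:groups} and~\ref{sec:surfaces}. We write $a^s$ for the $s$-fold cross product of a class $a$.

\begin{prop}\label{prop:groups}
Let $S\subset\{1,2,\dots\}$ be recursively enumerable. There are a finitely presented group $\Phi$, finitely generated subgroups $\Gamma,A\subset\Phi$ and classes $b\in H_1(\Gamma)$, $a\in H_2(A)$ such that $b\times a^s$ dies in $\cD_s(\Phi;\Gamma,A)$ for $s\in S$ and survives for all other $s\ge1$.
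\end{prop}

\begin{prop}\label{prop:surfaces}
Let $\Gamma$ and $A$ be finitely generated subgroups of a finitely presented group $\Phi$, and let $b\in H_1(\Gamma)$ and $a\in H_2(A)$. There is a finite aspherical $2$-complex $Y$ containing two disjoint, $\pi_1$-injective, closed oriented aspherical surfaces $\Sigma_0,\Sigma_1$ as subcomplexes, with the following property. Writing $G=\pi_1(Y)$ and $\Lambda_i=\pi_1(\Sigma_i)$, there are homomorphisms $\psi\colon G\to\Phi$ and $\chi\colon G\to\Z$ such that
\begin{enumerate}
\item[(a)] $\psi(\Lambda_0)=\Gamma$, $\psi(\Lambda_1)=A$, $\chi(\Lambda_0)=\Z$ and $\chi(\Lambda_1)=0$;
\item[(b)] $(\psi,\chi)_*[\Sigma_0]=\pm b\times[S^1]$ in $H_2(\Gamma\times\Z)$, and $\psi_*[\Sigma_1]=\pm a$;
\item[(c)] whenever $b\times a^s$ dies in $\cD_s(\Phi;\Gamma,A)$, the class $[\Sigma_0\times\Sigma_1^s]$ dies in $\cD_s(G;\Lambda_0,\Lambda_1)$.
\end{enumerate}
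\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Apply Proposition~\ref{prop:groups} to the set $\{r-1\mid r\in S\}$ and then apply Proposition~\ref{prop:surfaces}. Let $X=X_S$ be obtained by gluing
\[ M_0=\Sigma_0\times S^1\quad\text{and}\quad M_1=\Sigma_1\times T^2 \]
to $Y$ along $\Sigma_i\times\{*\}$. Since the surfaces are aspherical and $\pi_1$-injective on both sides, $X$ is aspherical and $Y,M_0,M_1$ are $\pi_1$-injective in it. Extend $\psi$ and $\chi$ to $\pi_1(X)$ trivially on the torus factors. The projections onto these factors extend to homomorphisms $\tau_0\colon\pi_1(X)\to\Z$ and $\tau_1\colon\pi_1(X)\to\Z^2$, where $\tau_i$ vanishes on $G$ and on $\pi_1(M_{1-i})$.

Put $s=r-1$ and $M=M_0\times M_1^s$, so that $\dim M=4r-1$. Let $\cD$ be the diagonal family in $\pi_1(M)$. If $(v_0,\dots,v_s)$ lies in a member of $\cD$, then its coordinates are conjugate in $\pi_1(X)$, and so
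\begin{equation}\label{eq:vanish}
\chi(v_0)=\tau_0(v_0)=0\quad\text{and}\quad\tau_1(v_1)=\dots=\tau_1(v_s)=0.
\end{equation}

We first prove the lower bounds. A loop in $\Sigma_0$ on which $\chi$ takes the value $1$ gives a map $S^1\times S^1\times M_1^s\to M$. By \eqref{eq:vanish} the associated family contains only the trivial group, so this is a witness of dimension $4r-2$. Next, $\psi$ and the homomorphisms in \eqref{eq:vanish} define a homomorphism
\[ \pi_1(M)\to(\Gamma\times A^s)\times\Z^{2s+2}. \]
It sends the members of $\cD$ to subgroups $V\times\{0\}$ with $V\in\cD_s(\Phi;\Gamma,A)$, and by (b) it sends $[M]$ to $\pm(b\times a^s)\times[T^{2s+2}]$. Hence $M$ itself is a witness if $r\notin S$.

For the upper bound let $k$ be the asserted value of $\TC_r(X)$ and let $q$ be the covering from Proposition~\ref{prop:covering}. If $r\in S$, then $[M]=\pm[\Sigma_0\times\Sigma_1^s]\times[T^{2s+1}]$ dies in $\cD$ by (c), so $\secat(q|_M)\le k$ by Proposition~\ref{prop:top}. If $r\notin S$, this inequality holds because $k=\dim M$. By symmetry it holds for each of the $r$ products $M_1^i\times M_0\times M_1^{s-i}$. Furthermore,
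\[ \secat(q|_{M_1^r})\le\TC_r(M_1)\le 2r+2(r-1)\le k. \]
These $r+1$ subcomplexes of $X^r$ are pairwise disjoint, so the fibrewise join of $k+1$ copies of $q$ has a section over their union. Every other cell of $X^r$ has either a factor of dimension at most $2$ or two factors of dimension at most $3$. Its dimension is therefore at most $4r-2\le k$. The fibre of the join is $(k-1)$-connected, so the section extends over $X^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Proposition~\ref{prop:necessary} shows that (1) implies (2). Assume (2). After adding a constant we have $-n\le f\le0$ for some $n\ge1$. The sets $S_i=\{r\mid f(r)\le-i\}$ are recursively enumerable, and we put $X=X_{S_1}\times\dots\times X_{S_n}$. The product inequality and the product of the witnesses give
\[ \TC_r(X)=\sum_{i=1}^n\TC_r(X_{S_i})=4nr-n+f(r). \]
Letting $r$ grow in Proposition~\ref{prop:necessary} shows that $\cat(X)=4n$.
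\end{proof}

\section{Proof of Proposition~\ref{prop:groups}}\label{sec:groups}

Recursively presented groups may have countably many generators. We use Bass--Serre theory \cite{Ser80} freely, including the following consequence.
\begin{itemize}
\item[$(*)$] If two elements of vertex groups are conjugate in the fundamental group of a graph of groups, then they are related by a finite sequence of conjugations inside vertex groups and identifications across edges.
\end{itemize}

\subsection{Three embeddings}
Let $U$ be the fundamental group of the closed oriented surface of genus $2$.

\begin{lem}\label{lem:acyclic}
The group $U$ embeds in an acyclic recursively presented group $C$ so that elements of $U$ which are conjugate in $C$ are conjugate in $U$.
\end{lem}

\begin{proof}
Embed a group $H$ as $H\times1$ in
\[ m(H)=\langle H\times H,\,z_1,z_2\mid z_1(h,1)z_1^{-1}=(1,h),\ z_2(h,1)z_2^{-1}=(h,h)\rangle. \]
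The union $C$ of the groups $m^k(U)$ is recursively presented. It is mitotic in the sense of Baumslag, Dyer and Heller, and hence acyclic \cite{BDH80}. Starting from $(h,1)$, the steps in $(*)$ only produce pairs $(h',1)$, $(1,h')$ and $(h',h'')$ with $h',h''$ conjugate to $h$ in $H$. So no stage creates new conjugacies.
\end{proof}

\begin{lem}\label{lem:fg}
Let $H$ be recursively presented on generators $g_1,g_2,\dots$, let $\beta\colon H\to\Z$ be a homomorphism with $n\mapsto\beta(g_n)$ computable, and let $\beta(t)=1$. Then $H$ is a malnormal subgroup of a finitely generated recursively presented group $H^+$ such that $\beta$ extends to $H^+$ and $[g]=\beta(g)[t]$ in $H_1(H^+)$ for all $g\in H$.
\end{lem}

\begin{proof}
Put $y_n=x^nyx^{-n}$ in $H*F(x,y)$. The retraction onto $F(x,y)$ shows that each of the sequences $(y_n)$ and $(g_nt^{-\beta(g_n)}y_n)$ is a free basis of a subgroup which meets all conjugates of $H$ trivially. Let $H^+$ be the HNN extension whose stable letter $z$ conjugates the first sequence to the second. It is generated by $x,y,z,t$, and the claim about $H_1$ follows from the relations. Extend $\beta$ by zero on $x,y,z$. A non-trivial element of $H$ fixes only one vertex of the Bass--Serre tree. Thus an element conjugating it into $H$ lies in $H*F(x,y)$, and therefore in $H$.
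\end{proof}

\begin{lem}\label{lem:higman}
Every recursively presented group $R$ embeds in a finitely presented group $\Phi$ so that any two homomorphisms into $R$ which are conjugate in $\Phi$ are conjugate in $R$.
\end{lem}

\begin{proof}
This is a property of Higman's rope trick \cite[IV.7]{LS77}. By Lemma~\ref{lem:fg}, applied to $R*\Z$, we may assume that $R=F/N$ with $F$ free of finite rank. The double $L=F*_NF$ is finitely generated and recursively presented, so it embeds in a finitely presented group $K$ \cite{Hig61}. Let $f\colon L\to R$ be the quotient map on the first copy of $F$ and trivial on the second. Let $\Phi$ be the HNN extension of $K\times R$ with relations $z(l,1)z^{-1}=(l,f(l))$ for $l\in L$.

The two copies of a word $w\in N$ are equal in $K$, and conjugating this equation by $z$ gives $w=1$ in $R$. So the relations of $R$ are redundant and $\Phi$ is finitely presented. Both associated subgroups meet the normal subgroup $R\subset K\times R$ trivially. As above, an element conjugating a non-trivial element of $R$ into $R$ therefore lies in $K\times R$, and so acts on $R$ as an inner automorphism.
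\end{proof}

\subsection{The construction}
For $s\ge2$ let $\Gamma_s$ be generated by an element $t_s$ and copies $C_i=\iota_i(C)$ of $C$, for $i\in\Z$, subject to the relations
\[ [C_i,C_{i+1}]=1,\qquad t_s\,\iota_i(c)\,t_s^{-1}=\iota_{i+s}(c). \]
Put $\Gamma_1=C\times\langle t_1\rangle$, with $C_i=C$ for all $i$. In all cases $\Gamma_s$ is the fundamental group of a circle of groups with $s$ vertex groups $C_iC_{i+1}$ and $s$ edge groups $C_i$. These are acyclic, so the exponent sum $\beta\colon\Gamma_s\to\Z$ of $t_s$ induces an isomorphism in homology.

Index the factors of $C^s$ modulo $s$. Let $\kappa\colon\Gamma_s\to C^s$ kill $t_s$ and map $C_i$ identically onto the $i$-th factor. Write $U_i$ for the $i$-th factor of $U^s\subset C^s$ and put $W_i=U_iU_{i+1}$. Since $\kappa$ is injective on $C_iC_{i+1}$, its inverse defines an embedding $\lambda_i\colon W_i\to C_iC_{i+1}$.

Let $H$ be the free product of all the groups $\Gamma_s$ and of copies $D_{s,j}$ of $C^s$, for $s\ge1$ and $1\le j\le s$. Extend $\beta$ by zero on the $D_{s,j}$. Using Lemma~\ref{lem:fg} with $t=t_1$, define
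\[ \Gamma=H^+,\qquad A=U\times\Gamma,\qquad b=[t_1]\in H_1(\Gamma),\qquad a=[U]\in H_2(A). \]
Then $b=[t_s]$ for every $s$. The subgroups $\Gamma_s$ and $D_{s,j}$ form a malnormal collection in $\Gamma$. This means that if $g$ conjugates a non-trivial element of one of them into another, then the two coincide and contain $g$. We also have embeddings
\[ \mu_j\colon U^s\to U\times D_{s,j}\subset A,\qquad \mu_j(u)=(u_j,u). \]

Let $R$ be the fundamental group of the following graph of groups. It has two vertices, with groups $\Gamma$ and $A$, joined by one edge with trivial group. In addition, for all $s\in S$ and $1\le i,j\le s$, there is an edge with group $W_i\subset U^s$, attached to $\Gamma$ by $\lambda_i$ and to $A$ by $\mu_j$. As $S$ is recursively enumerable, $R$ is recursively presented. Let $\Phi$ be given by Lemma~\ref{lem:higman}, and write
\[ \cD_m=\cD_m(\Phi;\Gamma,A)=\cD_m(R;\Gamma,A). \]

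\subsection{The class dies for $s\in S$}
Let $P=\Gamma_s\times U^s$ and embed it in $\Gamma\times A^s$ by $(g,u)\mapsto(g,\mu_1(u),\dots,\mu_s(u))$. The projection $P\to\Z\times U^s$ is a homology isomorphism. Since the $D_{s,j}$ are acyclic, a generator $x$ of $H_{2s+1}(P)\cong\Z$ is sent to $\pm b\times a^s$. The graphs
\[ \widehat W_i=\{(\lambda_i(u),u)\mid u\in W_i\} \]
lie in $\cD_s$. This holds by construction for $1\le i\le s$, and by conjugation with $t_s$ for all other $i$. It is enough to show that $x$ maps to zero in the homology of $B_{\cD_s}P$.

If $s=1$, then $x$ comes from the subgroup $\langle t_1\rangle\times\widehat W_1$, whose classifying space maps to $B_{\cD_1}P$ through a circle. So let $s\ge2$, let $\widehat U_i\subset\widehat W_i$ be the graph over $U_i$, and consider the subgroups
\begin{align*}
N_i&=\{(c\,\iota_i(u_i),u)\mid c\in\langle C_{i-1},C_{i+1}\rangle,\ u\in U^s\}\cong(C*C)\times U^s,\\
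N_i'&=\{(\iota_i(u_i)\,\iota_{i+1}(u_{i+1}),u)\mid u\in U^s\}\cong U^s.
\end{align*}
We have inclusions of pairs
\[ (N_i,\widehat U_i)\leftarrow(N_i',\widehat U_i)\to(N_i',\widehat W_i)\leftarrow(N_i',\widehat U_{i+1})\to(N_{i+1},\widehat U_{i+1}). \]
In each pair $(N,V)$ the subgroup $V$ is normal in $N$ and belongs to $\cD_s$. To it we associate the map of $P$-spaces $P\times_NEN\to P\times_NE(N/V)$. Conjugation by $t_s$ identifies the data for $i$ and for $i+s$, so we get a map between two diagrams indexed by a polygon. Let $Z\to\overline Z$ be the induced map between the orbit spaces of their homotopy colimits. The first homotopy colimit is free and the second has isotropy groups in $\cD_s$. Therefore $Z\to BP\to B_{\cD_s}P$ factors up to homotopy through $\overline Z$.

Each group $N$ projects to $U^s$ by a homology isomorphism. The homomorphism $\beta$ vanishes on each $N$ and takes the value $\pm1$ on a loop around the polygon. By the Mayer--Vietoris sequence, $Z\to S^1\times BU^s$ is a homology isomorphism, so $x$ comes from $Z$. On the other hand, each quotient $N/V$ has the homology of $U^{s-1}$ or $U^{s-2}$. Hence $\overline Z$ has no homology above degree $2s-1$, and $x$ dies.

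\subsection{The class survives for $m\notin S$}
Put $\Pi=\Gamma\times A^m$ and $\cD=\cD_m$. A \emph{block} is a subgroup
\[ N=\Gamma_s\times\prod_{k=1}^m(U\times D_{s,j_k})\subset\Pi\qquad\text{with $s\in S$ and $1\le j_1,\dots,j_m\le s$.} \]

\begin{lem}\label{lem:blocks}
Let $V\in\cD$ be non-trivial. There is exactly one pair consisting of a block $N$ and a coset $gN$ such that $g^{-1}Vg\subset N$. If $V\subset N$, then
\begin{enumerate}
\item[(i)] $\pr_0V$ is conjugate in $\Gamma_s$ to a subgroup of some $C_iC_{i+1}$;
\item[(ii)] for $(v_0,\dots,v_m)\in V$ and $k\ge1$, the $U$-component of $v_k$ is conjugate in $C$ to the $j_k$-th component of $\kappa(v_0)$.
\end{enumerate}
\end{lem}

\begin{proof}
All projections are injective on $V$. Each $\pr_kV$ fixes vertices of both types in the Bass--Serre tree of $R$, so it fixes an edge at the base vertex of its own type. After conjugating in $\Pi$ we may thus assume that
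\[ \pr_0V\subset\lambda_i(W_i)\subset\Gamma_s,\qquad \pr_kV\subset\mu_{j_k}(W_{i_k})\subset U\times D_{s_k,j_k}, \]
with $s,s_k\in S$.

Label a non-trivial element $u$ of an edge group $W_i\subset U^s$ by the number $s$ and the conjugacy class of $u$ in $C^s$. If two such elements have conjugate images in the vertex group $\Gamma$, then their labels agree, as one sees by using malnormality and applying $\kappa$. The same holds for the vertex group $A$, by projecting to its factor $\Gamma$ and using malnormality. By $(*)$, labels are invariant under conjugacy in $R$. This shows that $s_k=s$ for all $k$, and it proves (i) and (ii) for the chosen conjugate of $V$.

The group $\pr_0V$ and the $\Gamma$-components of the groups $\pr_kV$ are non-trivial, so malnormality gives uniqueness. Finally, (i) and (ii) are unaffected by conjugation in $N$.
\end{proof}

Let $\alpha\in H^2(A;\Q)$ be pulled back from the orientation class of $U$. The class $\omega=\beta\times\alpha^m$ takes the value $\pm1$ on $b\times a^m$, so it suffices to show that $\omega$ descends.

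We first reduce to a single block by a pushout of the kind used in \cite{LW12}. The double mapping cylinder of
\[ E\Pi\longleftarrow\coprod_N\Pi\times_NEN\longrightarrow\coprod_N\Pi\times_NE_\cD N \]
is contractible, because the right-hand map is a homotopy equivalence. By Lemma~\ref{lem:blocks} every non-trivial member of $\cD$ also has a contractible fixed set, so this space is a model for $E_\cD\Pi$. By the Mayer--Vietoris sequence, $\omega$ descends as soon as its restriction to each block descends.

Fix a block $N$. Since $s\in S$ and $m\notin S$ we have $m\ne s$. Consequently there is an $i\in\{1,\dots,s\}$ for which
\[ J=\{k\mid j_k=i\} \]
does \emph{not} have exactly one element. Let $\mathcal T$ be the Bass--Serre tree of $\Gamma_s$, on which $N$ acts through $\pr_0$. Let $e$ be the edge corresponding to $C_i$, with stabilizer $N_e=C_i\times\prod_k(U\times D_{s,j_k})$. For an $N$-CW-complex $E$, collapsing everything which does not lie over the orbit of the open edge $e$ gives a map
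\[ (E\times\mathcal T)/N\to S^1\wedge(E/N_e)_+, \]
which is natural in $E$. For $E=EN$ it pulls the suspension of $\alpha^m$ back to $\pm\omega|_N$. For $E=E_\cD N$ we have $E/N_e=B_\cD N_e$, and by Lemma~\ref{lem:blocks}(i) the product $E\times\mathcal T$ is again a model for $E_\cD N$. It therefore suffices to show that $\alpha^m\in H^{2m}(N_e;\Q)$ descends.

For $\xi\in H^*(U)$ let $\xi^{(k)}$ be its pull-back from the $k$-th copy of $U$ in $N_e$. Let $\xi\in H^1(U;\Z)$. On a member of $\cD$ contained in $N_e$, all components of $\kappa(v_0)$ except the $i$-th are trivial. By Lemmas~\ref{lem:blocks}(ii) and~\ref{lem:acyclic}, the homomorphisms
\[ \xi^{(k)}\quad(k\notin J)\qquad\text{and}\qquad\xi^{(k)}-\xi^{(l)}\quad(k,l\in J) \]
vanish on all such members, so they descend.

We conclude with the usual product of zero-divisors on a surface \cite{Far03}. Let $\xi_1,\dots,\xi_4$ be a symplectic basis of $H^1(U;\Z)$, with $\xi_1\xi_2=\xi_3\xi_4=\alpha$. For $k\notin J$ the class $\alpha^{(k)}=\xi_1^{(k)}\xi_2^{(k)}$ descends. If $J$ is not empty, it contains two different indices $p$ and $q$, and
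\[ \prod_{n=1}^4\bigl(\xi_n^{(p)}-\xi_n^{(q)}\bigr)\prod_{k\in J\setminus\{p,q\}}\bigl(\xi_1^{(k)}-\xi_1^{(p)}\bigr)\bigl(\xi_2^{(k)}-\xi_2^{(p)}\bigr)=2\prod_{k\in J}\alpha^{(k)}. \]
Hence $\alpha^m$ descends. This proves Proposition~\ref{prop:groups}.\qed

\section{Proof of Proposition~\ref{prop:surfaces}}\label{sec:surfaces}

Call a homomorphism from a free group of finite rank to a free group \emph{primitive} if it is an isomorphism onto a free factor. By the Kurosh theorem, its image is then a free factor of every subgroup which contains it.

\subsection{Conjugating free factors}
Let $I$ be a finite set of \emph{colours}, and let $\psi\colon I\to\Phi$ be a map whose image generates $\Phi$. Assume that $I$ contains a distinguished colour $o$ with $\psi(o)=1$. Let $\FF$ be the free group on the set of \emph{letters} $\Z\times I$ and define $\psi\colon\FF\to\Phi$ by $\psi(n,c)=\psi(c)$. Letters of colour $o$ are called \emph{blank}. Let $\sigma$ be the automorphism $(n,c)\mapsto(n+1,c)$. Then $\FF\rtimes\langle\sigma\rangle$ is free on $\sigma$ and $\{0\}\times I$.

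\begin{lem}\label{lem:fusion}
There is a group $G_1\supset\FF\rtimes\langle\sigma\rangle$ with a finite $2$-dimensional classifying space, and an extension $\psi\colon G_1\to\Phi$ with $\psi(\sigma)=1$, such that the following holds. If $\varphi,\varphi'\colon V\to\FF$ are primitive and $\psi\varphi,\psi\varphi'$ are conjugate in $\Phi$, then $\varphi,\varphi'$ are conjugate in $G_1$.
\end{lem}

The idea of encoding a presentation by automorphisms of a free group goes back to Miller \cite{Mil71}. The group $\mathcal K$ below is the kernel studied by Day and Putman \cite{DP12}.

\begin{proof}
\emph{Step 1: moves.} For a blank letter $y$ consider the automorphisms
\[ \mathsf r_x\colon x\mapsto xy,\qquad \mathsf l_x\colon x\mapsto yx,\qquad \mathsf c_u\colon y\mapsto uyu^{-1},\qquad \mathsf m_w\colon y\mapsto yw, \]
each of which fixes all other letters. Here $x\ne y$ is a letter, $u$ and $w$ are words not involving $y$, and $\psi(w)=1$. These \emph{moves} preserve $\psi$. We claim that if $\psi\varphi=\psi\varphi'$, then a product of moves, for various $y$, carries $\varphi$ to $\varphi'$.

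Choose a finite set of letters $\Omega$ such that $F(\Omega)$ contains both images, and a blank letter $y\notin\Omega$. Let $\mathcal K$ be generated by $\mathsf r_x,\mathsf l_x,\mathsf c_x$ for $x\in\Omega$. It contains $\mathsf c_u$ for $u\in F(\Omega)$. If $u$ does not involve $x$, it also contains $\mathsf c_u\mathsf r_x\mathsf c_u^{-1}\colon x\mapsto xuyu^{-1}$.

We check that $\theta\mathcal K\theta^{-1}\subset\mathcal K$ for $\theta\in\Aut F(\Omega)$. We always have $\theta\mathsf c_u\theta^{-1}=\mathsf c_{\theta(u)}$, and the inclusion is clear if $\theta$ permutes or inverts letters. For $\theta\colon x_1\mapsto x_1x_2$, the only other generators which change are $\mathsf r_{x_1}$, $\mathsf l_{x_2}$ and $\mathsf r_{x_2}$. Their conjugates send $(x_1,x_2)$ to
\[ (x_1x_2yx_2^{-1},\,x_2),\qquad(x_1y^{-1},\,yx_2),\qquad(x_1x_2y^{-1}x_2^{-1},\,x_2y), \]
respectively, and all three lie in $\mathcal K$. These automorphisms $\theta$ generate $\Aut F(\Omega)$ as a monoid.

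It follows that for \emph{any} basis of $F(\Omega)$, multiplying one basis element on the left by $y$ is a product of moves. Let $(v_k)$ and $(v_k')$ be the images of a basis of $V$ under $\varphi$ and $\varphi'$, and choose distinct blank letters $y_k\notin\Omega$. We can move $(v_k)$ to $(y_kv_k)$ and $(v_k')$ to $(y_kv_k')$. The moves $y_k\mapsto y_kv_k'v_k^{-1}$ connect these two tuples, which proves the claim.

\emph{Step 2: finitely many automorphisms.} Given a subgroup $Q_0\subset\Aut\FF$, call an automorphism \emph{approximable} if on each finite subset of $\FF$ it agrees with some element of $Q_0$. The approximable automorphisms form a group. We construct a finitely generated $Q_0$ which preserves $\psi$ and for which every move is approximable.

Thompson's group $\mathsf V$ is finitely generated \cite{CFP96}, and it acts on $\Z$ through $2$-adic expansions. Each element partitions $\Z$ into finitely many residue classes and maps each of them by a rule $p+2^jn\mapsto p'+2^{j'}n$, where $0\le p<2^j$ and $0\le p'<2^{j'}$. It contains all permutations of the residue classes modulo $2^j$. Together with the shift it therefore realizes every bijection between two finite subsets of $\Z$. For each colour $c$ we take as generators of $Q_0$ the shift and finitely many generators of $\mathsf V$, acting on $\Z\times\{c\}$ only. Now every colour-preserving permutation of the letters is approximable.

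Fix a finite set of defining relators of $\Phi$ in the generators $I$. We have $\mathsf m_w\mathsf m_{w'}=\mathsf m_{ww'}$ and $\mathsf c_u^{-1}\mathsf m_w\mathsf c_u=\mathsf m_{uwu^{-1}}$. So all moves are generated by the $\mathsf r_x,\mathsf l_x,\mathsf c_x$ with $x$ a letter, together with those $\mathsf m_w$ for which $w$ is either a defining relator written in letters or has the form $x^{-1}x'$ with $x,x'$ of the same colour. For the relators we use one letter of each colour. Up to conjugation by colour-preserving permutations this is a finite list of moves, involving only letters in $\{0,1,2\}\times I$.

For each move $\nu$ on the list, add to the generators of $Q_0$ the automorphism $\bar\nu$ which performs $\nu$ simultaneously on all the sets $\{4n,4n+1,4n+2\}\times I$. Then $\nu$ is approximable. Indeed, given finitely many letters, choose a colour-preserving permutation $\pi$ which fixes $\{0,1,2\}\times I$ and sends the remaining given letters into $(4\Z+3)\times I$. On these letters $\pi^{-1}\bar\nu\pi$ agrees with $\nu$.

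\emph{Step 3: the group.} Let $\theta_1,\dots,\theta_l$ be the generators of $Q_0$ and let $k$ be a large power of $2$. Then $\sigma^k$ commutes with $\theta_i^{-1}\sigma^k\theta_i$ for every $i$. For the shifts and the $\bar\nu$ these two automorphisms are equal. For an element of $\mathsf V$ both preserve each residue class of its partition and act on it by a translation. Hence
\[ Q=\langle\sigma,\theta_1,\dots,\theta_l\mid[\sigma^k,\theta_i^{-1}\sigma^k\theta_i]=1\rangle \]
acts on $\FF$. Put $G_1=\FF\rtimes Q$ and $\psi(Q)=1$.

The group $Q$ is the fundamental group of a graph of groups with vertex groups $\langle\sigma\rangle$ and $\langle p_i,q_i\rangle\cong\Z^2$, and with infinite cyclic edge groups giving the relations $p_i=\sigma^k$ and $q_i=\theta_i^{-1}\sigma^k\theta_i$. So $G_1$ is the fundamental group of a finite graph of groups with vertex groups $\FF\rtimes\langle\sigma\rangle$ and $(\FF\rtimes\langle\sigma^k\rangle)\rtimes\Z$, and with edge groups isomorphic to $\FF\rtimes\langle\sigma^k\rangle$. The latter is free of finite rank. Thus a classifying space for $G_1$ is obtained from a finite graph and finitely many mapping tori of finite graphs by attaching cylinders over finite graphs.

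Finally, $\psi\colon\FF\to\Phi$ is onto, so after conjugating $\varphi'$ in $\FF$ we have $\psi\varphi=\psi\varphi'$. By Steps 1 and 2 an element of $Q$ conjugates $\varphi$ to $\varphi'$.
\end{proof}

\subsection{The surfaces}
Each of the groups $\Lambda_0,\Lambda_1$ will be a surface group of the form
\[ \Lambda=\langle x_1,\dots,x_{2g},e,h\mid heh^{-1}=ew\rangle,\qquad w=[x_1,x_2]\cdots[x_{2g-1},x_{2g}]. \]
Let $\chi_i\colon\Lambda_i\to\Z$ be the exponent sum of $h$. Its kernel $K_i$ is free on $e$ and the elements $h^nx_jh^{-n}$.

Every two-dimensional homology class of a group is represented by a map from a closed oriented surface. So we can choose $\psi(x_1),\dots,\psi(x_{2g})$ with $\psi(w)=1$, representing $0\in H_2(\Gamma)$ in the case of $\Lambda_0$ and $a\in H_2(A)$ in the case of $\Lambda_1$. Adding handles with $\psi(x_{2j})=1$ does not change the class. We may therefore assume that these elements generate $\Gamma$, respectively $A$, and that $\psi(x_{2g})=1$. Put $\psi(h)=1$. For $\Lambda_0$ let $\psi(e)$ represent $b$, and for $\Lambda_1$ let $\psi(e)=1$. Pinching the curve $w$ shows that
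\begin{equation}\label{eq:classes}
(\psi,\chi_0)_*[\Sigma_0]=\pm b\times[S^1],\qquad(\psi,\chi_1)_*[\Sigma_1]=\pm a\times[\mathrm{pt}].
\end{equation}

Next we place $K_i$ inside a free group of finite rank. Dropping the index, let $F=\langle x_1,\dots,x_{2g},h\rangle\subset\Lambda$. It is free on these generators, and $K^0=K\cap F$ is free on the $h^nx_jh^{-n}$. Form
\[ \Lambda^+=\Lambda*_F(F\times\langle z\rangle), \]
which is also an HNN extension of $\Lambda$ over $F$. Both $K$ and the free group $\langle x_1,\dots,x_{2g},hz\rangle$ meet $F$ exactly in $K^0$. By the normal form theorem they generate their amalgam over $K^0$. Since $K=\langle e\rangle*K^0$, this amalgam is the free group $F'$ on $e,x_1,\dots,x_{2g},hz$.

Choose the set of colours $I$ so that it contains the symbols $e,x_1,\dots,x_{2g}$ of both surfaces as distinct elements, with the given values of $\psi$. Embed $F_i'$ in $\FF\rtimes\langle\sigma\rangle$ by $hz\mapsto\sigma$, $e\mapsto(0,e)$ and $x_j\mapsto(0,x_j)$. This identifies $K_i$ with a free factor of $\FF$. Define
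\[ G=\Lambda_0^+*_{F_0'}G_1*_{F_1'}\Lambda_1^+. \]
A classifying space $Y$ for $G$ is obtained from $\Sigma_0$, $\Sigma_1$ and the $2$-complex for $G_1$ by attaching four cylinders over finite graphs. Extend $\psi$ by $\psi(z)=1$. Let $\chi$ be $\chi_0$ on $\Lambda_0$, let it take the value $-1$ on $z\in\Lambda_0^+$, and let it vanish on $G_1$ and $\Lambda_1^+$. Then (a) and (b) hold.

\subsection{General position}
It remains to prove (c). Put $P=\Lambda_0\times\Lambda_1^s$ and $\overline P=(\Gamma\times A^s)\times\Z^{s+1}$, and let $\rho\colon P\to\overline P$ be the surjection given by $(\psi,\chi_i)$ on each factor. Regard $\overline\cD=\cD_s(\Phi;\Gamma,A)$ as a family in $\overline P$. If $b\times a^s$ dies, then by \eqref{eq:classes} the class $\rho_*[\Sigma_0\times\Sigma_1^s]$ dies in $\overline\cD$.

Call a subgroup $V\subset K_0\times K_1^s$ \emph{standard} if it is free of finite rank, all its coordinate projections are primitive, and $\rho(V)\in\overline\cD$. The trivial group is standard, and so is every conjugate in $P$ of a standard subgroup. By Lemma~\ref{lem:fusion}, standard subgroups belong to $\cD=\cD_s(G;\Lambda_0,\Lambda_1)$.

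Let $\cO$ be the category of transitive $P$-sets with standard stabilizers. Using the nerves from Section~\ref{sec:tc} as models, we obtain maps
\[ B_\cD P\longleftarrow|\cO|\longrightarrow B_{\overline\cD}\overline P \]
which are compatible with the maps from $BP$. The second one is induced by $T\mapsto T/\ker\rho$. The following lemma therefore proves (c), and with it Proposition~\ref{prop:surfaces}.

\begin{lem}
The map $|\cO|\to B_{\overline\cD}\overline P$ is a homotopy equivalence.
\end{lem}

\begin{proof}
By Quillen's Theorem A \cite{Qui73} it suffices to show that the comma category over each $\overline P/H$ with $H\in\overline\cD$ is contractible. Put $L=\rho^{-1}(H)\subset K_0\times K_1^s$. The objects of the comma category are the $P$-maps $T\to P/L$ with $T\in\cO$. Taking the fibre over the base point gives an equivalence with the category $\cO_L$ of transitive $L$-sets with standard stabilizers.

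This category contains the free orbit. By simplicial approximation and subdivision, every map from a sphere to $|\cO_L|$ is homotopic to one induced by a functor $p\mapsto T_p$ on a finite poset. We show that such a map is null-homotopic.

Choose points $x_p\in T_p$, with stabilizers $V_p$. For $q<p$ write the image of $x_q$ in $T_p$ as $l_{qp}x_p$ with $l_{qp}\in L$. In each coordinate, the groups $V_p$ and the elements $l_{qp}$ involve only finitely many elements of our basis of $K_0$ or $K_1$. That basis contains the infinitely many elements $h^nx_{2g}h^{-n}$, which are killed by $\psi$. So we can choose elements $g_p\in\ker\rho\subset L$ whose components in each coordinate are distinct basis elements, none of which occurs in any $V_p$ or $l_{qp}$.

Let $T_p'$ be the largest quotient $L$-set of $T_p$ in which the images of all the points $g_qx_q$ with $q\le p$ coincide. The stabilizer of the image of $x_p$ is
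\[ V_p'=\langle V_p,\ g_p^{-1}g_ql_{qp}\ (q<p)\rangle. \]
In each coordinate, a basis of $V_p$ together with $g_p$ and the $g_q$ is part of a free basis. This remains true when each $g_q$ is replaced by $g_p^{-1}g_ql_{qp}$. Hence $V_p'$ is free of finite rank and its projections are primitive. Since $V_p'\subset L$, it is standard.

Thus $p\mapsto T_p'$ is another functor to $\cO_L$, and the quotient maps form a natural transformation $T\to T'$. The common image of the points $g_qx_q$ is a base point of $T_p'$ which is preserved by all structure maps. It defines a natural transformation to $T'$ from the constant functor at the free orbit. So $T$ is homotopic to a constant map.
\end{proof}

\section{On a conjecture of Farber and Oprea}

Farber and Oprea \cite{FO19} introduced the generating function
\[ F_X(x)=\sum_{r\ge1}\TC_{r+1}(X)\,x^r. \]
They found that in many cases it has the form $p(x)/(1-x)^2$ for an integer polynomial $p$ with $p(1)=\cat(X)$. A simply connected example with $p(1)\ne\cat(X)$ was given in \cite{FKS20}, where the conjecture was retained in the following form.

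\begin{conj}[\cite{FO19,FKS20}]
For a finite complex $X$, the series $F_X$ is a rational function whose only pole is a double pole at $x=1$.
\end{conj}

For aspherical complexes the predicted growth rate $\cat(X)$ is correct by Proposition~\ref{prop:necessary}, but Theorem~\ref{thm:A} shows that the error term obeys no pattern. For $S=\{2^k+1\mid k\ge0\}$, Theorem~\ref{thm:B} gives
\[ F_{X_S}(x)=\frac{7x-3x^2}{(1-x)^2}-\sum_{k\ge0}x^{2^k}. \]
This function has the unit circle as a natural boundary, so it is transcendental. If $S$ is recursively enumerable but not recursive, then no algorithm computes $\TC_r(X_S)$ from $r$, although $X_S$ is one fixed finite aspherical complex.

Our complexes have dimension at least $4$, and they never attain the upper bound $r\cat(X)$. We do not know which sequences occur in dimensions $2$ and $3$, or which constants $c$ are possible for a given $f$ in Theorem~\ref{thm:A}. It would also be interesting to solve the realization problem for closed aspherical manifolds and for non-positively curved complexes.

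\end{document}
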